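\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\ve}{{\varepsilon}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Fourth-order NLS: stability by completing squares]
{The fourth-order nonlinear Schr\"odinger equation: Orbital stability of a
standing wave by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Natali and Pastor that the
explicit standing wave of the one-dimensional cubic fourth-order Schr\"odinger
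equation with mixed dispersion is orbitally stable in the energy space. The
result follows from a sharp inequality between the energy, the mass and the
maximum of a function, obtained by completing squares. No linearization,
spectral theory or numerical computation is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{nls}
iu_t+u_{xx}-u_{xxxx}+|u|^2u=0,\qquad x,t\in\R,
\end{equation}
for a complex-valued function $u$. It describes light in a Kerr medium when
fourth-order dispersion is retained (see \cite{ks}). A standing wave
$u(x,t)=e^{i\alpha t}\phi(x)$ with real profile solves \eqref{nls} exactly when
$\phi''''-\phi''+\alpha\phi-\phi^3=0$, and one such wave is known in closed form:
\begin{equation}\label{wave}
\alpha=\frac4{25},\qquad
\phi(x)=\sqrt{\frac3{10}}\,\sech^2\Big(\frac{x}{\sqrt{20}}\Big).
\end{equation}
Natali and Pastor \cite{np} proved that it is orbitally stable: a solution that
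starts near $\phi$ in $H^2$ stays near $\phi$ forever, up to a phase and a
translation. Our aim is a short proof of their theorem, which is
Theorem \ref{main} below.

The proof in \cite{np} linearizes the equation at $\phi$. It uses total
positivity to count the nonpositive eigenvalues of two fourth-order operators,
derives coercivity under orthogonality conditions, and then builds a Lyapunov
function. It also needs the sign condition $(\chi,\phi)_{L^2}<0$, where
$(\partial_x^4-\partial_x^2+\alpha-3\phi^2)\chi=\phi$. This sign is taken from
Albert \cite{al}, who expanded the inner product by means of Gegenbauer
polynomials and evaluated the series numerically. The later work known to us
depends on the same condition. Bonheure, Cast\'eras, Moreira dos Santos and
Nascimento \cite{bcmn} assume it in their extension of \cite{np} to
nondegenerate ground states. Kabakouala and Molinet \cite{km} check it
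numerically for the generalized Kawahara equation, and Borluk, Muslu and Natali
\cite{bmn} study it numerically for other powers. The set of energy minimizers
of given mass is also known to be stable \cite{bcmn}, but that result does not
say whether the set is the orbit of $\phi$.

Our strategy rests on the fact that $\phi$ also solves an equation of second
order. We subtract from the energy the squared $L^2$ norm of the residual of
that equation. What is left contains only first derivatives, and completing
squares once more bounds it from below in terms of the mass and of $\max|u|$.
Consequently, a function with nearly the mass and energy of $\phi$ has nearly
the height of $\phi$ and nearly solves the second-order equation. Uniqueness
for ordinary differential equations then places it near the orbit of $\phi$.

Several of the ideas are classical. Bounding an energy by squares plus a total
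derivative is the device of Bogomol'nyi \cite{bo}, and integrating on both sides
of a maximum point goes back at least to Sz.-Nagy \cite{sn}. Constantin and
Strauss \cite{cs} proved the stability of peakons through an inequality between
two conserved quantities and the maximum of the solution, and theirs is the
argument closest in spirit to ours. The passage from compactness to stability is
due to Cazenave and Lions \cite{cl}. As far as we know, the inequality for
\eqref{nls} in Proposition \ref{key} is new.

Section \ref{prelim} fixes the notation and recalls the Cauchy theory. The
inequality is proved in Section \ref{energy}, and the stability theorem is
deduced from it in Section \ref{stability}.

\section{Notation and Preliminaries}\label{prelim}

We write $H^s=H^s(\R;\C)$; taking real and imaginary parts identifies $H^2$ with
the space $\mathbb H^2$ of \cite{np}. On $H^2$ the usual norm is equivalent to
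$\|v\|_{L^2}+\|v''\|_{L^2}$. Every $v\in H^1$ is continuous and tends to zero at
infinity, so $f=|v|$ attains its maximum. Moreover, $f\in H^1$ and
\begin{equation}\label{modulus}
ff'=\re(\bar v v'),\qquad |f'|\le|v'|\qquad\text{a.e.}
\end{equation}
The energy and the mass of \eqref{nls} are the continuous functionals on $H^2$
$$
E(u)=\frac12\int_\R\Big(|u_{xx}|^2+|u_x|^2-\frac12|u|^4\Big)dx,\qquad
F(u)=\frac12\int_\R|u|^2\,dx.
$$

\subsection{Rescaling}
To work with integer coefficients, we substitute
\begin{equation}\label{scale}
u(x)=\sqrt{\frac3{10}}\;v\Big(\frac{x}{\sqrt{20}}\Big).
\end{equation}
This is a linear isomorphism of $H^2$ under which $E(u)$ and $F(u)$ become fixed
positive multiples of
$$
\E(v)=\int_\R\big(|v''|^2+20|v'|^2-60|v|^4\big)dx
\qquad\text{and}\qquad
M(v)=\int_\R|v|^2\,dx,
$$
respectively. The profile $\phi$ becomes $Q=\sech^2$, which satisfies
\begin{equation}\label{Q}
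|Q'|=2Q\sqrt{1-Q},\qquad Q''-4Q+6Q^2=0,\qquad M(Q)=\frac43.
\end{equation}
Accordingly, we define
$$
R(v)=v''-4v+6|v|v,\qquad v\in H^2,
$$
so that $R(Q)=0$.

\subsection{Global well-posedness}
The only fact we use about the flow is the following standard one.

\begin{theorem}\label{gwp}
For each $u_0\in H^2$, equation \eqref{nls} has a unique solution
$u\in C(\R;H^2)$ with $u(0)=u_0$. It satisfies $E(u(t))=E(u_0)$ and
$F(u(t))=F(u_0)$ for all $t\in\R$.
\end{theorem}

\begin{proof}
Proposition 4.1 in \cite{pa} gives a unique local solution, which conserves $E$
and $F$ and can be continued as long as its $H^2$ norm stays bounded. This norm
is controlled by $E$ and $F$, because
$\|u\|_{L^4}^4\le\|u\|_{L^2}^3\|u_x\|_{L^2}$.
\end{proof}

\section{Energy Analysis}\label{energy}

In this section we bound $\E$ from below in two steps. They are linked by the
functional
$$
J(f)=\int_\R\big((1+2f)(f')^2+4f^3-8f^4\big)dx,\qquad 0\le f\in H^1.
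$$

\subsection{Reduction to first order}

\begin{lemma}\label{first}
For every $v\in H^2$,
$$
\E(v)+16M(v)\ge\|R(v)\|_{L^2}^2+12J(|v|),
$$
with equality for $v=Q$.
\end{lemma}

\begin{proof}
Let $f=|v|$, so that $R(v)=v''+(6f-4)v$. Since $(6f-4)\bar v\in H^1$, we may
integrate by parts, and \eqref{modulus} gives
$$
2\re\int_\R(6f-4)\bar v\,v''\,dx=\int_\R\big((8-12f)|v'|^2-12f(f')^2\big)dx.
$$
Hence
$$
\|R(v)\|_{L^2}^2=\int_\R\big(|v''|^2+(8-12f)|v'|^2-12f(f')^2
+16f^2-48f^3+36f^4\big)dx,
$$
and therefore
$$
\E(v)+16M(v)-\|R(v)\|_{L^2}^2
=12\int_\R\big((1+f)|v'|^2+f(f')^2+4f^3-8f^4\big)dx.
$$
It remains to use $|v'|\ge|f'|$, which is an equality for $v=Q$.
\end{proof}

\subsection{The first-order functional}

\begin{lemma}\label{second}
Let $0\le f\in H^1$ and $a=\max f$. Then
$$
J(f)+4a^3M(f)\ge\frac{32}{7}\,a^{7/2},
$$
with equality for $f=Q$.
\end{lemma}

\begin{proof}
Put $p=2f\sqrt{a-f}$. From $(a^2+2f)(a-f)+(a-1)^2f=a^3+f-2f^2$ we get
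$$
(a^2+2f)p^2+4(a-1)^2f^3=4a^3f^2+4f^3-8f^4.
$$
Thus the integrand of $J(f)+4a^3M(f)$ is equal to
\begin{equation}\label{squares}
\big(|f'|-ap\big)^2+2f\big(|f'|-p\big)^2+4(a-1)^2f^3+2(a+2f)p\,|f'|.
\end{equation}
The first three terms are nonnegative. The last one is $|(W\circ f)'|$, where
$$
W(s)=4\int_0^s\sigma(a+2\sigma)\sqrt{a-\sigma}\,d\sigma,\qquad 0\le s\le a.
$$
The function $W\circ f$ is locally absolutely continuous, tends to $0$ at
$\pm\infty$, and takes the value $W(a)$. It follows that
\begin{equation}\label{variation}
\int_\R|(W\circ f)'|\,dx\ge2W(a)
=8a^{7/2}\int_0^1(s+2s^2)\sqrt{1-s}\,ds=\frac{32}{7}\,a^{7/2},
\end{equation}
the last integral being $\frac4{15}+\frac{32}{105}=\frac47$. This proves the
inequality.

For $f=Q$ we have $a=1$ and, by \eqref{Q}, $|f'|=p$. So the first three terms of
\eqref{squares} vanish. Also, \eqref{variation} is an equality, because
$W\circ Q$ is monotone on each side of the origin.
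\end{proof}

\subsection{The main inequality}
Let
$$
h(a)=6a^{7/2}-7a^3+1,\qquad a\ge0.
$$
Since $h(1)=0$ and $h'(a)=21a^2(\sqrt a-1)$, we have $h(a)>0$ for all $a\ne1$.

\begin{proposition}\label{key}
Let $v\in H^2$ and $a=\max|v|$. Then
\begin{equation}\label{keyineq}
\|R(v)\|_{L^2}^2+\frac{64}{7}\,h(a)\le
\E(v)-\E(Q)+(16+48a^3)\big(M(v)-M(Q)\big).
\end{equation}
\end{proposition}

\begin{proof}
Lemmas \ref{first} and \ref{second} give
$$
\E(v)+(16+48a^3)M(v)\ge\|R(v)\|_{L^2}^2+\frac{384}{7}\,a^{7/2}.
$$
Their equality cases give $\E(Q)+64M(Q)=\frac{384}{7}$. As $48M(Q)=64$, this can
be written
$$
\E(Q)+(16+48a^3)M(Q)=\frac{384}{7}+64(a^3-1)=64a^3-\frac{64}{7}.
$$
Subtracting the second display from the first yields \eqref{keyineq}.
\end{proof}

\section{Orbital stability}\label{stability}

The orbit of $\phi$ and the distance to it are
$$
\Omega_\phi=\{e^{i\theta}\phi(\cdot-r);\ \theta,r\in\R\},\qquad
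d(u,\Omega_\phi)=\inf_{w\in\Omega_\phi}\|u-w\|_{H^2}.
$$
We use the same notion of stability as \cite{np}.

\begin{definition}\label{stadef}
The wave $e^{i\alpha t}\phi$ is orbitally stable in $H^2$ if for every $\ve>0$
there is $\delta>0$ such that, whenever $\|u_0-\phi\|_{H^2}<\delta$, the solution
of \eqref{nls} with $u(0)=u_0$ is defined for all $t\ge0$ and obeys
$d(u(t),\Omega_\phi)<\ve$ for all $t\ge0$.
\end{definition}

\subsection{Compactness}

\begin{proposition}\label{compact}
Let $v_n\in H^2$ satisfy $\E(v_n)\to\E(Q)$ and $M(v_n)\to M(Q)$. Then there are
$\theta_n,r_n\in\R$ such that a subsequence of $e^{-i\theta_n}v_n(\cdot+r_n)$
converges to $Q$ in $H^2$.
\end{proposition}

\begin{proof}
Let $a_n=\max|v_n|$. After a translation and a change of phase, which do not
affect $\E$ or $M$, we may assume that $v_n(0)=a_n$.

For $v=v_n$, the right-hand side of \eqref{keyineq} is $o(1+a_n^3)$, whereas
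$h(a)$ grows like $a^{7/2}$. Hence $(a_n)$ is bounded, so the right-hand side
tends to zero, and
\begin{equation}\label{limits}
a_n\to1,\qquad \|R(v_n)\|_{L^2}\to0.
\end{equation}
In particular, $v_n''=R(v_n)+4v_n-6|v_n|v_n$ is bounded in $L^2$, and so $(v_n)$
is bounded in $H^2$. Along a subsequence, $v_n$ converges to some $v\in H^2$,
weakly in $H^2$ and uniformly on compact sets. By \eqref{limits},
$$
v(0)=1,\qquad v''=4v-6|v|v.
$$
Thus $v\in C^2$, and the function $|v'|^2-4|v|^2+4|v|^3$ has derivative
$2\re\big(\overline{v'}\,R(v)\big)=0$. Being constant and integrable, this
function is zero, and its value at the origin shows that $v'(0)=0$. Therefore
$v$ and $Q$ solve the same initial value problem. Since $z\mapsto|z|z$ is locally
Lipschitz on $\C$, we conclude that $v=Q$.

Weak convergence and $M(v_n)\to M(Q)$ now imply that $v_n\to Q$ in $L^2$.
Finally, $\big||v_n|v_n-Q^2\big|\le(a_n+1)|v_n-Q|$, so
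$$
v_n''-Q''=R(v_n)+4(v_n-Q)-6\big(|v_n|v_n-Q^2\big)\to0\quad\text{in }L^2.
$$
Hence $v_n\to Q$ in $H^2$.
\end{proof}

\subsection{Stability in the energy space}

\begin{theorem}\label{main}
Let $\alpha$ and $\phi$ be given by \eqref{wave}. Then the standing wave
$e^{i\alpha t}\phi(x)$ of \eqref{nls} is orbitally stable in $H^2$.
\end{theorem}

\begin{proof}
All solutions are global by Theorem \ref{gwp}. If stability fails, there are
$\ve>0$, solutions $u_n$ and times $t_n\ge0$ such that
\begin{equation}\label{far}
u_n(0)\to\phi\ \text{ in }H^2,\qquad d(u_n(t_n),\Omega_\phi)\ge\ve.
\end{equation}
Because $E$ and $F$ are continuous and conserved, $E(u_n(t_n))\to E(\phi)$ and
$F(u_n(t_n))\to F(\phi)$. The functions $v_n$ that correspond to $u_n(t_n)$ under
\eqref{scale} therefore satisfy the hypotheses of Proposition \ref{compact}.
Undoing the rescaling, we find that $d(u_n(t_n),\Omega_\phi)\to0$ along a
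subsequence. This contradicts \eqref{far}.
\end{proof}

\begin{remark}
The argument also identifies the minimizers of the energy at the mass of $\phi$.
If $u\in H^2$ and $F(u)=F(\phi)$, then $E(u)\ge E(\phi)$ by \eqref{keyineq}. If
equality holds, Proposition \ref{compact} applied to a constant sequence gives
$d(u,\Omega_\phi)=0$, and so $u$ belongs to the closed set $\Omega_\phi$. Thus
$\phi$ is the unique global minimizer, up to phase and translation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{al} J. P. Albert, \emph{Positivity properties and stability of
solitary-wave solutions of model equations for long waves}, Comm. Partial
Differential Equations 17 (1992), 1--22.

\bibitem{bo} E. B. Bogomol'nyi, \emph{The stability of classical solutions},
Soviet J. Nuclear Phys. 24 (1976), 449--454.

\bibitem{bcmn} D. Bonheure, J.-B. Cast\'eras, E. Moreira dos Santos and
R. Nascimento, \emph{Orbitally stable standing waves of a mixed dispersion
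nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 50 (2018), 5027--5071.

\bibitem{bmn} H. Borluk, G. M. Muslu and F. Natali, \emph{On the orbital
stability of solitary waves for the fourth order nonlinear Schr\"odinger
equation}, arXiv:2405.09268.

\bibitem{cl} T. Cazenave and P.-L. Lions, \emph{Orbital stability of standing
waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982),
549--561.

\bibitem{cs} A. Constantin and W. A. Strauss, \emph{Stability of peakons},
Comm. Pure Appl. Math. 53 (2000), 603--610.

\bibitem{km} A. Kabakouala and L. Molinet, \emph{On the stability of the solitary
waves to the (generalized) Kawahara equation}, arXiv:1611.09191.

\bibitem{ks} V. I. Karpman and A. G. Shagalov, \emph{Stability of solitons
described by nonlinear Schr\"odinger-type equations with higher-order
dispersion}, Phys. D 144 (2000), 194--210.

\bibitem{np} F. Natali and A. Pastor, \emph{The fourth-order dispersive nonlinear
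Schr\"odinger equation: orbital stability of a standing wave}, SIAM J. Appl. Dyn.
Syst. 14 (2015), 1326--1347.

\bibitem{pa} B. Pausader, \emph{Global well-posedness for energy critical
fourth-order Schr\"odinger equations in the radial case}, Dyn. Partial Differ.
Equ. 4 (2007), 197--225.

\bibitem{sn} B. Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer
Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) 10 (1941), 64--74.

\end{thebibliography}

\end{document}
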